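\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{claim}{Claim}

\title{A short proof that 3-degenerate graphs have adjacent vertex distinguishing total $(\Delta+3)$-colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Behera, Francis and Pallathumadam proved that every 3-degenerate graph of maximum degree $\Delta$ has an adjacent vertex distinguishing total coloring with $\Delta+3$ colors. We give a short proof. For $\Delta\ge5$ it colors the graph in one greedy pass and uses no outside result. For $\Delta\le4$, where the original proof quotes earlier papers, we give a direct construction from two textbook theorems.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, and $\Delta$ denotes the maximum degree. A \emph{total coloring} colors the vertices and edges so that adjacent or incident elements get different colors. The \emph{palette} of a vertex is the set of colors on it and on its incident edges. The coloring is \emph{adjacent vertex distinguishing} (AVD) if adjacent vertices have different palettes. A graph is \emph{$d$-degenerate} if every nonempty subgraph has a vertex of degree at most $d$.

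\paragraph{Previous results.}
Zhang et al.\ \cite{Z} conjectured that every graph has an AVD total coloring with $\Delta+3$ colors. This is known for $\Delta=3$ \cite{Ch,Hu,W}, for $\Delta=4$ \cite{L}, and for 2-degenerate graphs \cite{M}. For 3-degenerate graphs with $\Delta\ge 6$, the bound $\Delta+4$ follows from \cite{Y}. Behera, Francis and Pallathumadam \cite{BFP} obtained the conjectured bound.

\begin{theorem}[\cite{BFP}]\label{main}
Every 3-degenerate graph has an AVD total coloring with at most $\Delta+3$ colors.
\end{theorem}

Theirs is the only proof I know of. It quotes the cases $\Delta=3,4$. For $\Delta\ge5$ it uses induction on partial colorings, with a long case analysis and several recoloring arguments. To make the induction work, it establishes the following stronger statement.

\begin{theorem}[\cite{BFP}]\label{pairs}
Let $G$ be 3-degenerate with $\Delta\ge5$, and let $\mathcal S$ be a family of disjoint pairs, each consisting of two nonadjacent vertices of degree $2$. Then $G$ has an AVD total coloring with at most $\Delta+3$ colors in which the two vertices of each pair have different sets of incident edge colors.
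\end{theorem}

\paragraph{What is new.}
The contribution of this note is a simpler proof of both theorems.
\begin{itemize}
\item For $\Delta\ge5$ (Section~\ref{large}), a merging rule selects, before any coloring is done, some triples of edges that must receive distinct colors. One greedy pass then suffices, and no finished step is revisited.
\item For $\Delta\le4$ (Section~\ref{small}), an explicit construction replaces the appeal to \cite{Ch,Hu,W,L}. Thus no earlier result on total colorings is used.
\item Theorem~\ref{pairs} is no longer needed for Theorem~\ref{main}. We recover it in Section~\ref{extra}.
\end{itemize}

Three ideas in Section~\ref{large} come from \cite{BFP}: the count in the Lemma, the aim of keeping two pairs of forbidden colors different, and playing four palettes against three neighbors. In Section~\ref{small}, taking a maximum independent set as a color class is in the spirit of Catlin \cite{Ca}. Giving one vertex class colors missing from an edge coloring is a standard device; compare \cite{HWY,Hu}.

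\paragraph{Convention.}
Throughout, $G$ is 3-degenerate. Order its vertices so that each has at most three earlier neighbors, by repeatedly removing a vertex of degree at most $3$ and reversing the order of removal.

\section{Proof of Theorem~\ref{main} for $\Delta\ge5$}\label{large}

\begin{lemma}
Let $u$ be an uncolored vertex whose edges are all colored, and let $Y$ be the set of their colors. Let $w$ be a colored neighbor whose edges are all colored. Then at most one color outside $Y$ would give $u$ the same color or the same palette as $w$.
\end{lemma}

\begin{proof}
Let $P$ be the palette of $w$. Every such color lies in $P\setminus Y$. If some color makes the palettes equal, then $|P\setminus Y|=1$. Otherwise only the color of $w$ can be excluded.
\end{proof}

We have $\Delta+3\ge8$ colors. Direct each edge from its earlier end (the tail) to its later end (the head), so each vertex has at most three in-edges. Order the edges by their tails, breaking ties arbitrarily.

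We will color each vertex in turn, together with its out-edges. The one danger is that all these out-edges are forbidden the same two colors. The following preparation prevents this.

\subsection*{Groups of edges}

We maintain a family of disjoint sets, each of at most three edges. Initially its members are the nonempty sets of in-edges of the vertices. Say that a set \emph{ends at $u$} if it has exactly three edges and the last one is an out-edge of $u$. Apply this rule for as long as possible:
\begin{quote}
If two members end at the same vertex, \emph{merge} them: replace them by one set, consisting of the first three edges of their union.
\end{quote}
The process stops because the number of members decreases. Call a set a \emph{group} if it was a member at any time. Let $R(e)$ be the set of edges that precede $e$ and lie in a common group with $e$. We need two facts.

\begin{enumerate}
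\item[(G1)] \emph{Some group contains $R(e)\cup\{e\}$. In particular, $|R(e)|\le2$.}

Indeed, $e$ lies in at most one member at a time, and never returns once dropped. A merge that keeps $e$ also keeps the edges preceding $e$ in its member. So the last group to contain $e$ contains $R(e)$.

\item[(G2)] \emph{If two different groups end at $u$, then some two groups ending at $u$ were merged.}

Indeed, the two groups cannot both be in the final family, and a group ending at $u$ can only be merged with another group ending at $u$.
\end{enumerate}

\subsection*{The greedy pass}

Take the vertices in order. At the turn of $u$, color $u$ and its out-edges; this completes the palette of $u$. We maintain three conditions: the partial total coloring is proper, adjacent colored vertices have different palettes, and no group contains two edges of the same color.

Consider the start of the turn of $u$. For each out-edge $e$ of $u$, let $F(e)$ be the set of colors now present on $R(e)$, so $|F(e)|\le2$. Every colored edge precedes $e$. Hence $F(e)$ contains the color of every colored edge sharing a group with $e$, including those at the head of $e$. The head itself is uncolored. It therefore suffices to give $u$ and its out-edges distinct colors, not used on the in-edges of $u$, so that
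\begin{itemize}
\item each out-edge $e$ avoids $F(e)$, and
\item $u$ differs in color and in palette from each of its at most three earlier neighbors.
\end{itemize}

\paragraph{Case 1: $u$ has at most one out-edge.}
Color that edge, if it exists, avoiding at most $3+2$ colors. At least $8-4=4$ colors are absent from the edges at $u$. By the Lemma, the earlier neighbors exclude at most three of them. Give $u$ a remaining one.

\paragraph{Case 2: $u$ has at least two out-edges.}

\begin{claim}
There are distinct out-edges $e,f$ of $u$ with $|F(e)\cap F(f)|\le1$.
\end{claim}

\begin{proof}
Otherwise $F(e)$ is the same two-element set $F$ for all out-edges $e$ of $u$. Each $R(e)$ then consists of two edges already colored from $F$, and by (G1) the groups ending at $u$ are exactly the sets $R(e)\cup\{e\}$. By (G2), two of these groups were merged. Their union consists of four edges colored from $F$, followed by two out-edges of $u$. So the merge produced a group of three edges colored from $F$. This group repeats a color, a contradiction.
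\end{proof}

Color the out-edges other than $e$ and $f$ greedily; each has to avoid at most $(\Delta-1)+2$ colors. At most $\Delta-2$ edges at $u$ are now colored, so the set $X$ of colors absent from them has size at least $5$. Let $L_u$ be $X$ without the colors of the earlier neighbors of $u$, and put $L_e=X\setminus F(e)$ and $L_f=X\setminus F(f)$. Then
\[
|L_u|\ge2,\qquad |L_e|\ge3,\qquad |L_f|\ge3,\qquad |L_e\cup L_f|\ge4 .
\]
Tentatively give $u,e,f$ distinct colors $x\in L_u$, $y\in L_e$, $z\in L_f$. By the last inequality and the symmetry between $e$ and $f$, we may assume there is $z'\in L_f\setminus\{x,y,z\}$. Choose also $y'\in L_e\setminus\{x,y\}$ and $x'\in L_u\setminus\{x\}$. Starting from the tentative coloring, we can \emph{release} any one of $z,y,x$:
\begin{itemize}
\item to release $z$, give $f$ the color $z'$;
\item to release $y$, give $e$ the color $y'$, first releasing $z$ if $y'=z$;
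\item to release $x$, give $u$ the color $x'$, first releasing $x'$ if $x'\in\{y,z\}$.
\end{itemize}
After each of these operations, $u,e,f$ have distinct colors from their lists, and the palette of $u$ has lost exactly the named color. Together with the tentative coloring, this gives four choices with four different palettes. One of them differs from the palettes of all the earlier neighbors, and we take it. This completes the turn of $u$, and the proof. \qed

\section{Proof of Theorem~\ref{main} for $\Delta\le4$}\label{small}

We use two classical theorems.
\begin{itemize}
\item \textbf{Hall} \cite{Ha}. A bipartite graph with parts $A,B$ has a matching covering $B$ if every $S\subseteq B$ has at least $|S|$ neighbors in $A$.
\item \textbf{Vizing and Fournier} \cite{V,F}. If a graph has maximum degree at most $k$, and its vertices of degree $k$ (if any) induce a forest, then it has a proper edge coloring with $k$ colors.
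\end{itemize}

Give the $i$th vertex weight $2^i$, so that each vertex outweighs all earlier ones together. Among the independent sets of maximum size, let $A$ have the least weight.

\medskip\noindent
\emph{Each vertex $v\notin A$ has at most two earlier neighbors outside $A$.}
Suppose it has three. By maximality, $v$ has a neighbor $a\in A$. This neighbor is unique because $\Delta\le4$, and it is later than $v$. Replacing $a$ by $v$ gives a lighter maximum independent set, a contradiction.

\medskip
We can therefore take the vertices outside $A$ in order, and put each into the first of three sets $B,C,D$ that contains none of its earlier neighbors. This partitions $V(G)$ into independent sets $A,B,C,D$. Every vertex of $D$ has earlier neighbors in both $B$ and $C$. So it has at most two neighbors in $A$, and at most one earlier neighbor in $A$.

\medskip\noindent
\emph{The set $A\cup D$ induces a forest.}
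A cycle $Z$ in it would alternate between $A$ and $D$, and its vertices in $D$ would have no neighbors in $A\setminus V(Z)$. Replacing $A\cap V(Z)$ by $D\cap V(Z)$ thus turns $A$ into another maximum independent set. The last vertex of $Z$ has two earlier neighbors on $Z$, so it is not in $D$. Hence it is in $A$ and the new set is lighter, a contradiction.

\medskip\noindent
\emph{There are matchings $M_B$ of all of $B$ into $A$, and $M_C$ of all of $C$ into $A$.}
If $S\subseteq B$ or $S\subseteq C$, then $(A\setminus N(S))\cup S$ is independent. As $A$ is maximum, $|N(S)\cap A|\ge|S|$, and Hall's theorem applies.

\medskip
Let $H=G-(M_B\cup M_C)$. Vertices of $B\cup C$ have degree less than $\Delta$ in $H$. So the vertices of degree $\Delta$ in $H$ lie in $A\cup D$ and induce a forest. Properly color the edges of $H$ with $1,\dots,\Delta$, and give each vertex of $C$ one of these colors that is missing from its edges. Finally, use three new colors:
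\[
\alpha\ \text{ on } A,\qquad \beta\ \text{ on } B\cup M_C,\qquad \gamma\ \text{ on } D\cup M_B .
\]
This is a total coloring, since $A,B,C,D$ are independent, $M_C$ avoids $B$, and $M_B$ avoids $D$. Exactly the vertices of $A$ have $\alpha$ in their palettes. The new colors in the palette of a vertex of $B$, $C$ or $D$ are exactly $\{\beta,\gamma\}$, $\{\beta\}$ or $\{\gamma\}$, respectively. Adjacent vertices lie in different classes, so their palettes differ. \qed

\section{Proof of Theorem~\ref{pairs}}\label{extra}

Move the paired vertices to the end of the vertex order. They have degree $2$, so every vertex still has at most three earlier neighbors. Run Section~\ref{large} with one addition: before applying the merging rule, merge the in-edge sets of $v$ and $w$ for each pair $\{v,w\}\in\mathcal S$ in which both vertices have two in-edges. Fact (G1) holds for any sequence of merges. Fact (G2) still holds because the extra merges consume only sets of size two. So the greedy pass yields an AVD total coloring in which the four edges at each such pair carry at least three colors.

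Call a pair \emph{bad} if its vertices have the same set of edge colors. If $\{v,w\}$ is bad, then by the above one of its vertices, say $v$, has an out-edge $vp$. The vertex $p$ is later than $v$ and is not $w$, so it belongs to another pair $\{p,q\}$. Uncolor $v$ and $p$. Recolor $vp$ with a color absent from the at most seven edges at $v,w,p,q$. Now neither of these two pairs is bad, and the other pairs are unaffected. Color $v$ and then $p$ by the Lemma: each has at least six colors absent from its edges, and only two neighbors. We obtain an AVD total coloring whose bad pairs form a proper subset of the previous ones. Repeat until none is left. \qed

\end{document}
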